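\documentclass[11pt]{article}
\usepackage[margin = 1.2 in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Platform-Mediated Competition Beyond Concavity:\\ Sharp Conditions for Threshold Matchings and Foreclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform matches individuals with sets of firms that compete for their attention. Valenzuela-Stookey (2020) states that, with concave firm payoffs, making one firm more prominent enlarges its audience and shrinks those of lower ranked firms, and asks how much convexity can be allowed. I answer this question with the best possible constant, for every strictly decreasing attention function. I also show that the original statement needs two corrections, and give a necessary and sufficient condition for the threshold structure on which it rests. Under this condition each customer of the favored firm keeps that firm and gains no other. The result does not require the firms to be ranked, and places no restriction on the curvature of the favored firm's payoff. The second derivatives of its rivals' payoffs can be as large as $\gamma/[h_1(2h_1-h_2)]$, where $h_n$ is the attention a firm receives from a customer matched with $n$ firms and $\gamma$ measures the dispersion of individual types. This bound is sharp for any number $N\geq 3$ of firms.
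\end{abstract}

When a cable distributor buys a channel, or a marketplace takes a stake in a seller, it has a reason to show that firm to more people. It also has a reason to show those people fewer competitors. A regulator would like to know when the second effect can be predicted without detailed knowledge of the firms' payoffs. The difficulty is that removing one rival changes the attention received by all the others, and with it the platform's reasons for displaying them.

\citet{vs}, henceforth VS, introduces a model of many-to-many matching in which to study this question.\footnote{All references are to the arXiv version of November 2020.} Firms are ranked by their marginal value for attention. Proposition 1 of VS states that optimal matchings have a threshold structure. Proposition 2, the main comparative statics result, concerns a rise in the marginal payoff of firm $k$ that preserves the ranking. It states that if all firm payoffs are concave, then $k$ gains customers and every lower ranked firm loses customers. VS observes that concavity is not necessary, and leaves open how far it can be relaxed.

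This paper determines the range of validity of both statements. Let $h_n$ be the attention that an individual matched with $n$ firms pays to each, and let $u(t,n)$ be the payoff the platform derives directly from matching type $t$ with $n$ firms. There are three main results.

First, concavity does not deliver the threshold structure. The platform may divide a group of individuals between two firms so as to equate their marginal payoffs. The comparative statics, and their welfare implications, can then be reversed. Proposition \ref{prop:threshold} shows that threshold matchings are optimal for all firm payoffs if and only if $1/h_n$ is concave and $u(t,n)/h_n$ is convex in $n$. I call this Condition T. It holds, for example, under the CES demand studied in VS.

Second, Proposition \ref{prop:ordered} answers the question about convexity. It applies to any decreasing $h$ whenever the platform uses threshold matchings that follow the ranking, which is the setting of the argument in VS. The conclusion is that $k$ gains customers and that every firm with a strictly smaller initial audience loses customers. (A firm bundled with $k$ may gain.) The favored firm's payoff can have any curvature. For its rivals there is a critical degree of convexity, given by an explicit recursion, below which the conclusion always holds and above which it can fail. When $h$ is convex, the critical value is $1/(h_1h_2)$ if the top firm is favored, and its minimum over all positions is $1/[h_1(2h_1-h_2)]$. Neither depends on the number $N\geq 3$ of firms.

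Third, Proposition \ref{prop:main} dispenses with the ranking. Under Condition T and the same sharp bound, the conclusion holds for the platform's unrestricted problem. Marginal payoffs may cross, and the favored firm may overtake its rivals. With concave rivals the result also extends to horizontally differentiated firms.

To see where the bound comes from, note that favoring $k$ raises the shadow cost of congestion among $k$'s customers. This cost is passed down the list of rivals, each of which adds the change in its own marginal payoff. A rival with a concave payoff values attention more as it loses attention, so it passes the increase on. A rival with a convex payoff values attention less. If this effect is strong enough the shadow cost falls further down the list, and the platform adds firms there.

The model descends from \citet{gp}, who give conditions for threshold matchings when there is no congestion. The sufficiency half of Proposition \ref{prop:threshold} is related to the optimality of nested assortments under logit demand \citep{tvr,top,grs,eft}, where $1/h$ is affine. Its proof borrows from that literature the device of clearing the denominator at the optimal value. I describe matchings by their audiences, as do VS and, in screening problems, \citet{ns}. \citet{aug} relaxes concavity in such problems, with objectives that are additive across types. The objective here is not additive across types, and the audiences move in opposite directions, so I do not use the lattice methods of \citet{ms}. Instead I sign local changes and join them along a path, in the spirit of \citet{sw}. The idea of passing first order conditions from one firm to the next is taken from VS.

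Section \ref{sec:model} sets out the model and proves the main results. Section \ref{sec:extension} adds horizontal differentiation, and Section \ref{sec:applications} returns to the two applications in VS. The linear algebra is collected in the Appendix.

\section{The basic model}\label{sec:model}

The model is the one used for comparative statics in VS. There are $N\geq 2$ firms and a unit mass of individuals, indexed by the quantile $t\in[0,1]$ of their type. A \textit{matching} $s$ measurably assigns a set $s(t)\subseteq\{1,\dots,N\}$ to each individual. Matchings that agree almost everywhere are identified. If $j\in s(t)$ then $t$ is a \textit{customer} of $j$, and the mass of $j$'s customers is its \textit{audience}. Comparisons such as ``increasing'' and ``gains'' are weak unless stated otherwise.

\subsection{Payoffs}

Attention satisfies $h_1\geq\dots\geq h_N>0$. Put $h_0=h_1$, which is only a notational convention, and $\delta_n=h_{n-1}-h_n$. The \textit{quality} of firm $j$'s matching is
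\[
x_j(s)=\int_0^1 \one\{j\in s(t)\}\,h_{|s(t)|}\,dt .
\]
The platform maximizes
\begin{equation}\label{eq:objective}
\sum_{j=1}^N U_j(x_j(s))+\int_0^1u(t,|s(t)|)\,dt .
\end{equation}
Each $U_j$ is continuously differentiable on $[0,h_1]$. Normalize $u(t,0)=0$. I assume that each increment $d_n(t)=u(t,n)-u(t,n-1)$ is continuous and strictly increasing in $t$. This is the strict form of individual side supermodularity that the proof of Proposition 2 in VS uses. Say that firms are \textit{ranked} if $U_1'>\dots>U_N'$ pointwise. Firms are not assumed to be ranked unless this is stated.

\subsection{Optimal matchings}

By Lyapunov's theorem, in the form given by \citet{dww}, the set of vectors $\big(x(s),\int u(t,|s(t)|)dt\big)$ generated by matchings is compact and convex. In particular an optimal matching exists.

\begin{lemma}\label{lem:foc}
Let $s$ be optimal and $p_j=U_j'(x_j(s))$. For almost every $t$, the set $s(t)$ maximizes
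\begin{equation}\label{eq:pointwise}
u(t,|S|)+h_{|S|}\sum_{j\in S}p_j
\end{equation}
over $S$. For any $p$, the size of a maximizer of (\ref{eq:pointwise}) is unique for all but finitely many $t$, and is increasing in $t$.
\end{lemma}
\begin{proof}
If the first claim fails, some fixed $S$ improves (\ref{eq:pointwise}) by at least $\varepsilon>0$ on a set of positive measure. Giving $S$ to a subset of measure $\mu$ raises (\ref{eq:objective}) by at least $\varepsilon\mu-o(\mu)$, a contradiction. For the second claim, the advantage of the best set of size $n'$ over the best set of size $n<n'$ is strictly increasing in $t$.
\end{proof}

A \textit{threshold matching} is one in which the customers of each firm $j$ form an interval $[1-m_j,1]$. It is \textit{ordered} if its audience vector lies in $M=\{m:1\geq m_1\geq\dots\geq m_N\geq0\}$. For $m\in M$,
\begin{equation}\label{eq:xm}
x_j(m)=h_jm_j-y_j(m),\qquad\text{where}\quad y_j(m)=\sum_{i>j}\delta_im_i,
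\end{equation}
and the integral in (\ref{eq:objective}) equals $G(m)=\sum_j\int_{1-m_j}^1d_j(t)\,dt$. I regard $x_j$ and $y_j$ as linear functions on $\R^N$. Note that $x_N=h_Nm_N$ and
\begin{equation}\label{eq:gap}
x_j(m)-x_{j+1}(m)=h_j(m_j-m_{j+1}).
\end{equation}
Every threshold matching is ordered after the firms are relabeled. So it orders qualities in the same way as audiences, and it is determined by its quality vector.

\vspace{3mm}
\noindent\textbf{Condition T.} Let $r_0=0$ and $r_n=1/h_n$ for $n\geq1$. On $\{0,\dots,N\}$, the sequence $r_n$ is concave and, for every $t$, the sequence $r_nu(t,n)$ is convex.
\vspace{3mm}

For example, Condition T holds if $h_n=n^{-\alpha}$ and $u(t,n)=\varphi(t)n^{\rho}$, with $\varphi\geq0$, $\alpha\in[0,1]$, $\rho>0$ and $\alpha+\rho\geq1$.

\begin{proposition}\label{prop:threshold}
Fix $h$ and $u$.
\begin{enumerate}[(i)]
\item If Condition T holds then, for any firm payoffs, every optimal matching is a threshold matching.
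\item If Condition T fails, there are ranked and strictly concave firm payoffs for which no threshold matching is optimal.
\item Suppose firms are ranked, and either Condition T holds or all $U_j$ are convex. Then every optimal matching is an ordered threshold matching.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $t$ and $V$, let $f_i=r_i(V-u(t,i))$. Condition T holds if and only if $f$ is concave for all $t$ and all $V\geq0$.

(i) Take $s$ and $p$ as in Lemma \ref{lem:foc}. Consider a type $t$ for which $s(t)$ maximizes (\ref{eq:pointwise}) and the maximizing size $n$ is unique. Let $V\geq0$ be the maximum. Then $\sum_{j\in S}p_j\leq f_{|S|}$ for all $S$, with equality at $s(t)$ and strict inequality if $|S|\notin\{0,n\}$. If $i\in s(t)$ and $j\notin s(t)$, adding $j$ or removing $i$ gives
\[
p_j<f_{n+1}-f_n\leq f_n-f_{n-1}\leq p_i .
\]
So the sets $s(t)$ are upper level sets of $p$, and are therefore nested. Their size increases with $t$, so $s$ is a threshold matching.

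(ii) Let $n$ be the smallest index such that $f_{n+1}-f_n>f_n-f_{n-1}$ for some $t$ and $V\geq0$. This inequality then holds on an open subset of $(0,1)\times(0,\infty)$. The expression $f_2-2f_1$ cannot vanish on an open set, as that would force $r_2=2r_1$ and $d_2=0$ on an interval. So we can fix $(t,V)$ in this set such that $f$ is concave on $\{0,\dots,n\}$ and, if $n\geq2$, not affine there. Hence $if_n/n<f_i$ for $0<i<n$.

Put $p_i=(1-\varepsilon)(f_i-f_{i-1})+\varepsilon f_n/n$ for $i\leq n$ and $p_{n+1}=p_n$. Take the remaining $p_i$ decreasing and very negative. For small $\varepsilon>0$ the sequence $p$ is decreasing, and $p_1+\dots+p_i\leq f_i$ for $i\geq 1$, with equality only at $i=n$. Since $V>0$, size $n$ is the unique maximizing size in (\ref{eq:pointwise}) for $t$, and so for a mass $\mu>0$ of types. This survives a small perturbation after which $p_1>\dots>p_n=p_{n+1}>\dots>p_N$.

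Give each individual the set $\{1,\dots,i\}$, where $i$ is their maximizing size. Then replace firm $n$ by firm $n+1$ for one third of those with size $n$. The resulting quality vector $x^0$ is decreasing, with $x^0_n-x^0_{n+1}=h_n\mu/3$. The payoffs $U_j(x)=p_jx-(x-x_j^0)^2/2$ are ranked and strictly concave. With these payoffs (\ref{eq:objective}) is the integral of (\ref{eq:pointwise}) minus $\|x(s)-x^0\|^2/2$. So every optimal matching has the sizes just described and the quality vector $x^0$. In a threshold matching with these sizes, the $n$th and $(n+1)$th highest qualities would differ by $h_n\mu$.

(iii) If $x_j<x_{j+1}$, exchanging the customers of the two firms strictly raises (\ref{eq:objective}). So $x_1\geq\dots\geq x_N$ at an optimum, and under Condition T the claim follows from (i). If payoffs are convex then $p_j\geq U_j'(x_{j+1})>p_{j+1}$, and the claim follows from Lemma \ref{lem:foc}.
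\end{proof}

The argument for Proposition 1 in VS shows that marginal payoffs are weakly ordered, but it does not exclude ties. The following example shows that ties matter for comparative statics as well.

\begin{example}\label{ex:ties}
Let $N=2$, $(h_1,h_2)=(1,3/4)$, $u(t,1)=1+t$, $u(t,2)=2t$ and $U_j(x)=v_jx-8x^2$, with $v_2=9$. If $p_1=p_2=p\in(0,2)$, then (\ref{eq:pointwise}) gives both firms to types above $1-p/2$ and either single firm to the rest. Consider the following masses of individuals.
\begin{center}
\begin{tabular}{c|ccc|cc|c}
$v_1$ & firm 1 only & firm 2 only & both & $x_1$ & $x_2$ & $p_1=p_2$\\ \hline
$10$ & $13/32$ & $11/32$ & $8/32$ & $19/32$ & $17/32$ & $1/2$\\
$13$ & $12/32$ & $4/32$ & $16/32$ & $24/32$ & $16/32$ & $1$
\end{tabular}
\end{center}
Each row satisfies the condition of Lemma \ref{lem:foc}, which is sufficient by concavity. Strict concavity pins down $x$, hence $p$ and the sizes, so every optimal matching has these masses. When the top firm becomes more prominent, the audience of firm 2 rises from $19/32$ to $20/32$. A quarter of individuals are matched with more firms than before, and none with fewer.
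\end{example}

\subsection{Comparative statics}

Fix a firm $k$, and call the others its rivals.

\vspace{3mm}
\noindent\textbf{Increasing differences change.} The payoff $U_k$ is replaced by a continuously differentiable $\hat U_k$ such that $\hat U_k-U_k$ is increasing. If $U_k$ is not concave, I require $\hat U_k-U_k$ to be strictly increasing.\footnote{Without this, a null change would compare two distinct optima of the same problem in both directions.}

\vspace{3mm}
\noindent\textbf{Foreclosure.} Write $s\preceq_k\hat s$ if $k\in\hat s(t)\subseteq s(t)$ for almost every $t$ with $k\in s(t)$.
\vspace{3mm}

This relation is transitive. For threshold matchings it is equivalent to
\begin{equation}\label{eq:foreclosure}
\hat m_k\geq m_k,\qquad\text{and}\qquad \hat m_j\leq m_j\ \text{ whenever }\ m_j<m_k .
\end{equation}
If $m\in M$ and $m_k>m_{k+1}$, this is exactly the conclusion of Proposition 2 in VS. Firms with $m_j=m_k$ have to be excluded, even when payoffs are linear and Condition T holds.

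\begin{example}\label{ex:bundle}
Let $N=2$, $(h_1,h_2)=(1,3/4)$, $u(t,1)=t-4$, $u(t,2)=2t-4$, $U_1(x)=bx$ and $U_2(x)=x$. For $b\in\{2,3\}$, almost every individual is optimally matched with both firms or neither. As $b$ rises from $2$ to $3$, the audience of firm 2 rises from $1/8$ to $1/2$.
\end{example}

Convexity has to be measured against the dispersion of individual types, since scaling all payoffs by a constant leaves the problem unchanged.

\vspace{3mm}
\noindent\textbf{Convexity at most $\kappa$.} Let $\kappa\geq0$. Rivals have convexity at most $\kappa$ if there is a $\gamma\geq0$ such that $d_n(t)-\gamma t$ is increasing for all $n$, and $U_j(x)-\kappa\gamma x^2/2$ is concave for all $j\neq k$.
\vspace{3mm}

For smooth payoffs this says that $d_n'\geq\gamma$ and $U_j''\leq\kappa\gamma$. Convexity at most $0$ is concavity.

The critical value of $\kappa$ comes from two recursions, which run towards $k$ from the two ends of the list of firms. Set $e_N=0$ and $\eta_0=0$, and let
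\begin{align}
D_j&=1-\kappa(h_j^2+e_j), & e_{j-1}&=e_j+\delta_j^2+\frac{\kappa(h_j\delta_j-e_j)^2}{D_j} &&(j>k),\label{eq:tail}\\
D_j&=1-\kappa h_j^2-\eta_{j-1}\delta_j^2, & \eta_j&=\eta_{j-1}+\kappa+\frac{(\kappa h_j-\eta_{j-1}\delta_j)^2}{D_j} &&(j<k).\label{eq:head}
\end{align}
Finally let $D_k=1-\eta_{k-1}(\delta_k^2+e_k)$. The number $e_j$ bounds the response of the congestion $y_j$ to its shadow cost. The number $\eta_j$ bounds the convexity in $y_j$ of the value generated by the first $j$ firms. Write $\bar\delta_{jl}$ for the average of $\delta_j,\dots,\delta_l$.

\vspace{3mm}
\noindent\textbf{Admissibility.} A number $\kappa\geq0$ is admissible for position $k$ if all $D_j$ are strictly positive and
\begin{align}
\kappa h_{j-1}h_l&\leq1, & \kappa h_{j-1}e_l&\leq\bar\delta_{jl} &&\text{for } k<j\leq l<N,\label{eq:A}\\
\eta_{j-1}h_{j-1}\bar\delta_{jl}&\leq1, & \eta_{j-1}h_{j-1}e_l&\leq h_l &&\text{for } 1\leq j\leq k\leq l<N.\label{eq:B}
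\end{align}

Admissibility depends only on $h$ and $k$. Zero is always admissible, and the admissible numbers form an interval (Appendix \ref{app:recursions}). Let $\kappa_k^*$ be its supremum.

\begin{proposition}\label{prop:ordered}
\begin{enumerate}[(i)]
\item Let $\kappa$ be admissible for position $k$, and let rivals have convexity at most $\kappa$. If $s$ and $\hat s$ are optimal among ordered threshold matchings before and after an increasing differences change, then $s\preceq_k\hat s$.
\item Let $h_1>\dots>h_N$, $k<N$ and $\kappa>\kappa_k^*$. There are payoffs, with rivals of convexity at most $\kappa$, and an increasing differences change with the following properties. Both before and after the change, firms are ranked and the unique optimal matching is an ordered threshold matching, but (\ref{eq:foreclosure}) fails. If $r$ is concave, Condition T holds as well.
\end{enumerate}
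\end{proposition}

By Proposition \ref{prop:threshold}(iii), part (i) applies to the unrestricted problem whenever firm payoffs are convex and ranked before and after the change. Condition T is not needed for this. For $k=N$ no bound on convexity is needed, since (\ref{eq:foreclosure}) then says only that $x_N=h_Nm_N$ rises.

The proof uses two lemmas. The first reduces an arbitrary change to small linear ones. In it I identify threshold matchings with their quality vectors.

\begin{lemma}\label{lem:path}
Let $X$ be a compact convex set of quality vectors of threshold matchings, and let $F$ be continuous and strictly concave on $X$. Then the maximizer $x^\theta$ of $F(x)+\theta x_k$ is continuous in $\theta\in\R$. Suppose each $\theta$ has a neighborhood in which $x^{\theta'}\preceq_kx^\theta\preceq_kx^{\theta''}$ whenever $\theta'<\theta<\theta''$. If $x$ and $\hat x$ maximize $F+U_k$ and $F+\hat U_k$, for an increasing differences change, then $x\preceq_k\hat x$.
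\end{lemma}
\begin{proof}
Continuity follows from the maximum theorem. Given $\theta<\hat\theta$, let $\tau$ be the supremum of those $\theta'\in[\theta,\hat\theta]$ with $x^\theta\preceq_kx^{\theta'}$. By transitivity, the hypothesis to the left of $\tau$ shows that the supremum is attained. The hypothesis to the right then shows that $\tau=\hat\theta$. So $x^\theta\preceq_kx^{\hat\theta}$.

Now let $\theta=U_k'(x_k)$ and $\hat\theta=\hat U_k'(\hat x_k)$. Moving slightly from $x$ towards any $x'\in X$ and using concavity of $F$ gives $F(x')-F(x)+\theta(x'_k-x_k)\leq0$. Thus $x=x^\theta$, and likewise $\hat x=x^{\hat\theta}$. Assume $x\neq\hat x$. Revealed preference gives $(\hat U_k-U_k)(\hat x_k)\geq(\hat U_k-U_k)(x_k)$. The inequality is strict if $U_k$ is concave, because $x$ is then the unique maximizer. In either case $\hat x_k\geq x_k$. Revealed preference in the two linear problems gives $(\hat\theta-\theta)(\hat x_k-x_k)>0$, so $\hat\theta>\theta$.
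\end{proof}

The second lemma signs the small changes. A \textit{quadratic model} consists of numbers $\gamma_i\geq1$ and $c_i\leq\kappa$, with $c_k\leq0$, and a partition of $\{1,\dots,N\}$ into intervals, called \textit{blocks}. Some blocks may be designated \textit{frozen}. Let $L$ be the space of vectors that are constant on each block and zero on frozen blocks, and let
\[
Q(z)=\sum_{i=1}^Nq_i(z),\qquad q_i(z)=\gamma_iz_i^2-c_ix_i(z)^2 .
\]
If $Q$ is positive definite on $L$, the \textit{response} is the maximizer of $2x_k(z)-Q(z)$ on $L$. It is \textit{regular} if $z_k\geq0$ and $z_i\leq0$ for all $i$ in the blocks after that of $k$.

\begin{lemma}\label{lem:quadratic}
\begin{enumerate}[(i)]
\item If $\kappa$ is admissible for position $k$, then in every quadratic model $Q$ is positive definite on $\R^N$ and the response is regular.
\item If $h_1>\dots>h_N$, $k<N$ and $\kappa>\kappa_k^*$, there is a quadratic model without frozen blocks in which $Q$ is positive definite on $L$ and the response is not regular.
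\end{enumerate}
\end{lemma}

Lemma \ref{lem:quadratic} is proved in the Appendix.

\begin{proof}[Proof of Proposition \ref{prop:ordered}]
(i) Let $F(m)=G(m)+\sum_{j\neq k}U_j(x_j(m))$. Take $m,m'\in M$ and put $z=m'-m$. Let $\tilde\gamma_i>0$ be the slope of $d_i$ between $1-m_i$ and $1-m_i'$, with $\tilde\gamma_i=\gamma+1$ if these points coincide. For $i\neq k$ let $\tilde c_i$ be the slope of $U_i'$ between $x_i(m)$ and $x_i(m')$, with $\tilde c_i=0$ if these coincide. Put $\tilde c_k=0$. With $\lambda=\min_i\tilde\gamma_i>0$ we have $\tilde c_i\leq\kappa\gamma\leq\kappa\lambda$. So $\gamma_i=\tilde\gamma_i/\lambda$ and $c_i=\tilde c_i/\lambda$ are the coefficients of a quadratic model, and
\begin{equation}\label{eq:secant}
\nabla F(m')-\nabla F(m)=-\tfrac{\lambda}{2}\nabla Q(z).
\end{equation}
By Lemma \ref{lem:quadratic}(i), $\big(\nabla F(m')-\nabla F(m)\big)\cdot z=-\lambda Q(z)<0$ for $z\neq0$. Hence $F$ is strictly concave. Since $m\mapsto x(m)$ is linear and invertible, it remains to check the local hypothesis of Lemma \ref{lem:path}.

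Let $m^\theta$ maximize $F+\theta x_k$ on $M$. A face $\Phi$ of $M$, possibly $M$ itself, is defined by some of the equalities $m_1=1$, $m_j=m_{j+1}$, $m_N=0$. Its direction space $L_\Phi$ therefore has the form required in a quadratic model. Let $Z_\Phi$ be the set of $\theta$ such that $m^\theta\in\Phi$ and the gradient of $F+\theta x_k$ at $m^\theta$ is orthogonal to $L_\Phi$. These finitely many sets are closed. They cover $\R$, because $m^\theta$ lies in the relative interior of some face. So every parameter close enough to $\theta$ belongs to some $Z_\Phi$ that also contains $\theta$.

Let $\theta<\theta'$ both belong to $Z_\Phi$, and put $z=m^{\theta'}-m^\theta\in L_\Phi$. By (\ref{eq:secant}), $(\theta'-\theta)\nabla x_k-\frac\lambda2\nabla Q(z)$ is orthogonal to $L_\Phi$. Thus $z$ is a positive multiple of the response, which is regular. Any firm with $m_i^\theta<m_k^\theta$ lies in a later block than $k$, so (\ref{eq:foreclosure}) holds for this pair.

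(ii) Take the model of Lemma \ref{lem:quadratic}(ii), with response $z$. Choose $m^0\in L\cap(0,1)^N$, strictly decreasing from block to block. Let $b_i=K(N+1-i)$ and
\begin{align*}
U_i(x)&=b_ix+\tfrac12c_i\big(x-x_i(m^0)\big)^2,\qquad \hat U_k(x)=U_k(x)+\varepsilon x\quad(0<\varepsilon\leq1),\\
u(t,n)&=\sum_{i\leq n}\gamma_i(t-1+m_i^0)-h_n\sum_{i\leq n}b_i-\Lambda\cdot\one\{n\text{ and }n+1\text{ share a block}\}.
\end{align*}
Rivals have convexity at most $\kappa$, with $\gamma=1$.

For large $K$ the ranges of the marginal payoffs are disjoint and ordered, before and after the change. By Lemma \ref{lem:foc}, all optimal matchings are then ordered threshold matchings. On the sets $\{1,\dots,n\}$ the terms in $b$ cancel from (\ref{eq:pointwise}). We can therefore fix $\Lambda$, independently of $K$, so that each penalized size is worse than the empty set. Optimal audiences then lie in $M\cap L$.

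On $M\cap L$ the objective is a constant minus $Q(m-m^0)/2$, and the change adds $\varepsilon x_k(m)$. For small $\varepsilon$ the unique optima are $m^0$ and $m^0+\varepsilon z$, and they violate (\ref{eq:foreclosure}). Finally, the terms in $b$ add $K$ to each second difference of $r_nu(t,n)$, so this sequence is convex for large $K$.
\end{proof}

When attention is convex in the number of firms, the critical values that matter most have a closed form. Define
\[
\bar\kappa=\frac1{h_1(2h_1-h_2)} .
\]
The following identities, which come directly from the definitions, are used below and in the Appendix:
\begin{align}
h_{j-1}D_j&=h_j(1-\kappa h_{j-1}h_j)+(\delta_j-\kappa h_{j-1}e_j)\qquad(j>k),\label{eq:idtail}\\
h_{k-1}D_k&=\delta_k(1-\eta_{k-1}h_{k-1}\delta_k)+(h_k-\eta_{k-1}h_{k-1}e_k).\label{eq:idk}
\end{align}

\begin{lemma}\label{lem:closed}
Suppose $\delta_2\geq\dots\geq\delta_N>0$. Then $1/(h_1h_2)$ is admissible for position $1$, and $\bar\kappa$ is admissible for every position. If $N\geq3$, then
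\[
\kappa_1^*=\frac1{h_1h_2}\qquad\text{and}\qquad\min_k\kappa_k^*=\kappa_2^*=\bar\kappa .
\]
\end{lemma}
\begin{proof}
Suppose $\kappa h_1h_2\leq1$. I claim that $e_j<h_j\delta_j$ for $j\geq\max\{k,2\}$, and that $D_j>0$ for $j>k$. The first inequality holds at $j=N$. If $j>k$ and $g=h_j\delta_j-e_j>0$, then
\[
D_j=(1-\kappa h_{j-1}h_j)+\kappa g>0 .
\]
If also $j\geq3$, the term in parentheses is strictly positive, so $\kappa g/D_j<1$ and
\[
e_{j-1}<e_j+\delta_j^2+g=h_{j-1}\delta_j\leq h_{j-1}\delta_{j-1}.
\]
This proves the claim. Condition (\ref{eq:A}) follows, since $\kappa h_{j-1}h_l\leq1$ and $\kappa h_{j-1}e_l\leq\kappa h_{j-1}h_l\delta_l\leq\bar\delta_{jl}$. For $k=1$ there is nothing more to check, as $\eta_0=0$.

Now let $k\geq2$ and $\kappa=\bar\kappa<1/(h_1h_2)$. Then $D_1=\kappa h_1\delta_2>0$ and $\eta_1=\kappa/D_1=1/(h_1\delta_2)$. For $2\leq j<k$, expanding (\ref{eq:head}) gives
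\begin{align*}
h_{j-1}D_j&=\delta_j(1-\eta_{j-1}h_{j-1}\delta_j)+h_j(1-\kappa h_{j-1}h_j),\\
D_j(1-\eta_jh_j\delta_j)&=(1-\eta_{j-1}h_{j-1}\delta_j)(1-\kappa h_{j-1}h_j).
\end{align*}
Since $\delta_{j+1}\leq\delta_j$, induction yields $D_j>0$ for $j<k$ and $0\leq\eta_{j-1}h_{j-1}\delta_j\leq1$ for $2\leq j\leq k$. For $2\leq j\leq k\leq l\leq N$ we have $\bar\delta_{jl}\leq\delta_j$ and $\eta_{j-1}h_{j-1}e_l\leq e_l/\delta_j<h_l$. This gives (\ref{eq:B}), and (\ref{eq:idk}) gives $D_k>0$.

Conversely, let $N\geq3$ and take $j=l=2$. For $k=1$, (\ref{eq:A}) requires $\kappa h_1h_2\leq1$. For $k=2$, (\ref{eq:B}) requires $\kappa h_1\delta_2\leq1-\kappa h_1^2$, which is $\kappa\leq\bar\kappa$.
\end{proof}

For instance, if individuals divide a unit of attention equally, so that $h_n=1/n$, the two constants are $2$ and $2/3$.

I now return to the unrestricted problem. In the next result the firms need not be ranked, and the order of their audiences may change.

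\begin{proposition}\label{prop:main}
\begin{enumerate}[(i)]
\item Assume Condition T. Suppose either that the rivals of firm $k$ have concave payoffs, or that $h_1>\dots>h_N$ and rivals have convexity at most $\bar\kappa$. If $s$ and $\hat s$ are optimal before and after an increasing differences change in the payoff of $k$, then $s\preceq_k\hat s$.
\item For every $N\geq3$ and every $h_1>\dots>h_N$ with $r$ concave, (i) becomes false if $\bar\kappa$ is replaced by any larger number.
\item For every $h$ and $u$ violating Condition T, the conclusion of (i) fails for some firm payoffs that are ranked and strictly concave before and after the change.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The reciprocal of a positive concave sequence is convex, so $\delta_2\geq\dots\geq\delta_N$. In both cases, therefore, rivals have convexity at most some $\kappa$ that is admissible for every position (Lemma \ref{lem:closed}). Let $X$ be the set of all feasible quality vectors, and let $\Gamma(x)$ be the largest value of $\int u(t,|s(t)|)dt$ among matchings with quality vector $x$. By Lyapunov's theorem $X$ is compact and convex and $\Gamma$ is concave.

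\textit{Claim 1. Each $x^0\in X$ is the quality vector of a threshold matching, and this matching attains $\Gamma(x^0)$.} Let $s^K$ be optimal for the auxiliary firm payoffs $-K(x_j-x_j^0)^2$. It is a threshold matching by Proposition \ref{prop:threshold}(i), and
\[
\int_0^1 u(t,|s^K(t)|)\,dt-K\|x(s^K)-x^0\|^2\geq\Gamma(x^0).
\]
As $K\to\infty$, any limit point of the audience vectors gives the required matching.

\textit{Claim 2. The function $F(x)=\Gamma(x)+\sum_{j\neq k}U_j(x_j)$ is continuous and strictly concave on $X$.} By Claim 1, $X$ is the union of $N!$ copies of the polytope $x(M)$, one for each labeling of the firms. On each copy $F$ is the continuous and strictly concave function from the proof of Proposition \ref{prop:ordered}(i). Along any segment in $X$, therefore, $F$ consists of finitely many strictly concave pieces. Where two pieces meet the left derivative is at least the right derivative, because $\Gamma$ is concave and the $U_j$ are differentiable. This proves the claim.

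\textit{Claim 3. The local hypothesis of Lemma \ref{lem:path} holds.} For $\theta'$ near $\theta$, every strict inequality between coordinates of $x^\theta$ also holds at $x^{\theta'}$. A labeling that sorts $x^{\theta'}$ in decreasing order therefore sorts $x^\theta$ too. Under this labeling both are ordered threshold matchings, optimal when $k$'s payoff is $\theta'x_k$ and $\theta x_k$ respectively. Proposition \ref{prop:ordered}(i), which does not require ranked firms, gives the comparison.

By Proposition \ref{prop:threshold}(i), $s$ and $\hat s$ are threshold matchings. Their quality vectors maximize $F+U_k$ and $F+\hat U_k$, so Lemma \ref{lem:path} completes the proof.

(ii) Combine Lemma \ref{lem:closed} with Proposition \ref{prop:ordered}(ii) for $k=2$.

(iii) In the proof of Proposition \ref{prop:threshold}(ii), take $k=n$ and add $\varepsilon(x-x_n^0)^3$ to $U_n$. For small $\varepsilon>0$ this preserves the ranking, strict concavity and the set of optimal matchings. Choosing a different third of the individuals for $\hat s$ than for $s$ deprives $k$ of some of its customers.
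\end{proof}

Part (iii) exploits the multiplicity of optimal matchings, but failure need not depend on how optima are selected. In Example \ref{ex:ties} the mass of individuals matched with firm 1 alone strictly falls, so no pair of optimal matchings satisfies $s\preceq_1\hat s$. Note also that the bounds are sharp as guarantees over a class of payoffs. Particular payoffs that exceed them may still satisfy the conclusion.

\subsection{Individuals with private information}

Suppose type $t$ is privately known and has utility $\tilde u(t,n)$ minus a payment, where $\partial_t\tilde u$ is continuous in $t$ and increasing in $n$. The function $u$ is then the virtual surplus of \citet{my}, and I continue to assume that its increments are continuous and strictly increasing. By Lemma \ref{lem:foc} optimal sizes increase with $t$, so optimal matchings can be implemented. If the lowest type is held to zero, type $t$ obtains $\int_0^t\partial_t\tilde u(\tau,|s(\tau)|)\,d\tau$. As in VS, this formula turns a comparison of sizes into a comparison of welfare.

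\begin{corollary}\label{cor:welfare}
Under the hypotheses of Proposition \ref{prop:ordered}(i) or Proposition \ref{prop:main}(i), suppose firm $k$ is initially matched with all individuals. Then an increasing differences change in its payoff makes every individual weakly worse off.
\end{corollary}
\begin{proof}
We have $\hat s(t)\subseteq s(t)$ for almost every $t$, so the integrand falls.
\end{proof}

\section{Extension: horizontal differentiation}\label{sec:extension}

Proposition 2 of VS assumes that all firms are equally salient. Suppose instead that firm $j$ has salience $\sigma_j>0$, and measure the size of a set by $\sigma(S)=\sum_{j\in S}\sigma_j$. An individual with a set of size $\ell>0$ pays attention $h(\ell)$ to each firm in it, where $h$ is positive and decreasing. A firm-specific factor in attention can be absorbed into $U_j$, which I take to be continuously differentiable on $[0,\infty)$. Assume that $u(t,0)=0$ and that $u(t,\ell')-u(t,\ell)$ is continuous and strictly increasing in $t$ whenever $\ell'>\ell$.

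Let $r(0)=0$ and $r(\ell)=1/h(\ell)$ for $\ell>0$. Condition T now requires $r$ to be concave, and $r(\cdot)u(t,\cdot)$ to be convex, on $[0,\sum_j\sigma_j]$.

\begin{proposition}\label{prop:horizontal}
Under Condition T every optimal matching is a threshold matching. If the rivals of $k$ have concave payoffs, then optimal matchings before and after an increasing differences change satisfy $s\preceq_k\hat s$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:foc} holds with $\sigma(S)$ in place of $|S|$. Follow the proof of Proposition \ref{prop:threshold}(i), with $f(\cdot)=r(\cdot)(V-u(t,\cdot))$ and $\ell=\sigma(s(t))$. For $i\in s(t)$ and $j\notin s(t)$,
\[
\frac{p_j}{\sigma_j}<\frac{f(\ell+\sigma_j)-f(\ell)}{\sigma_j}\leq\frac{f(\ell)-f(\ell-\sigma_i)}{\sigma_i}\leq\frac{p_i}{\sigma_i}.
\]
The sets $s(t)$ are thus nested, which gives the first claim.

For any labeling of the firms, the ordered threshold matchings are those of a basic model with attention $h(\sigma_1+\dots+\sigma_n)$ and individual payoff $u(t,\sigma_1+\dots+\sigma_n)$. This model depends on the labeling, but $\kappa=0$ is admissible in each of them. The proof of Proposition \ref{prop:main}(i) therefore applies from Claim 1 onwards.
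\end{proof}

Individuals may differ in salience too. If the attention of type $t$ is multiplied by a continuous $\omega(t)>0$, normalized to have mean one, reindex individuals by their quantile under the measure $\omega(t)dt$ and replace $u$ by $u/\omega$. The results hold whenever $u/\omega$ satisfies the assumptions placed on $u$.

\section{Applications}\label{sec:applications}

\subsection{Cable packages}

Consider the distributor in Section 3.1 of VS, which has bargaining weight $\beta\in(0,1)$, and suppose viewers' utility is proportional to the number of channels. Let $\varphi(t)$ be a viewer's virtual value per channel, assumed continuous. The distributor's revenue is $\beta$ times (\ref{eq:objective}), with $u(t,n)=\varphi(t)n$. If it acquires channel $k$, and gains no bargaining leverage over other channels, its objective rises by
\begin{equation}\label{eq:merger}
(1-\beta)U_k(x_k(s))+(1-\beta)\int_0^1\one\{k\in s(t)\}\varphi(t)\,dt .
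\end{equation}

\begin{corollary}
Let $h_n=n^{-\alpha}$ with $0<\alpha\leq1$. Suppose $\varphi\geq0$ and $\varphi(t)-\gamma t$ is increasing, for some $\gamma>0$. Suppose $U_k$ is strictly increasing and $U_j''\leq\gamma/(2-2^{-\alpha})$ for $j\neq k$. If every viewer initially receives channel $k$, then its acquisition makes every viewer weakly worse off.
\end{corollary}
\begin{proof}
Condition T holds and $\bar\kappa=1/(2-2^{-\alpha})$. Adding only the first term of (\ref{eq:merger}) is an increasing differences change. By Proposition \ref{prop:main}(i), each resulting optimum gives $k$ to everyone and weakly shrinks every package. Such a matching also maximizes the second term, since $\varphi\geq0$. So adding the second term leaves the set of optima unchanged, and Corollary \ref{cor:welfare} applies.
\end{proof}

This covers any channel in a universal basic package, and allows increasing returns to viewership.

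\subsection{Platform-mediated monopolistic competition}

In the CES model of Section 3.2 of VS, a firm's salience is a decreasing function of its marginal cost. A customer of type $v$ with a set of size $\ell$ pays attention proportional to $v\ell^{\rho-1}$, and yields virtual surplus proportional to $\varphi_I(v)\ell^\rho$. Here $\varphi_I$ is the virtual value and $\rho\in(0,1)$ depends on the demand elasticities.

Take this reduced form with finitely many firms, and with types that have a positive density on a compact interval in $(0,\infty)$. After the change of measure in Section \ref{sec:extension}, $r(\ell)$ is proportional to $\ell^{1-\rho}$ and $r(\ell)u(t,\ell)$ is linear in $\ell$. So Condition T holds whatever the signs of the virtual values, and Proposition \ref{prop:horizontal} gives the following.

\begin{corollary}
Suppose $\varphi_I(v)/v$ is continuous and strictly increasing. Then optimal matchings are threshold matchings, for any firm payoffs. If the payoffs of $k$'s rivals are concave, then after an increasing differences change each customer of $k$ keeps $k$ and gains no other firm.
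\end{corollary}

VS treats this application with payoffs that are linear in each firm's sales. The corollary allows the platform's revenue from each rival to be any differentiable concave function of its sales, as under a commission with volume discounts.

\newpage
\section*{Appendix}
\appendix

\section{Quadratic models}

\subsection{The recursions}\label{app:recursions}

Consider a quadratic model. If $l\geq k$ is the last index of a block and $j\leq k$ is the first index of a block, define
\begin{align}
e_l'&=\max\Big\{2y_l(w)-\sum_{i>l}q_i(w):\ w\in L,\ w_i=0\text{ for }i\leq l\Big\},\label{eq:eprime}\\
\eta_{j-1}'&=\max\Big\{\sum_{i<j}\big[c_i(x_i(w)-1)^2-\gamma_iw_i^2\big]:\ w\in L,\ w_i=0\text{ for }i\geq j\Big\},\label{eq:etaprime}
\end{align}
provided the objectives are strictly concave. The \textit{benchmark} is the model with $L=\R^N$, all $\gamma_i=1$, $c_k=0$ and $c_i=\kappa$ for $i\neq k$. I show that in the benchmark $e'=e$ and $\eta'=\eta$, and that $Q$ is positive definite if and only if all $D_j>0$.

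A positive definite form $R$ induces an inner product on linear functions, with $\|\phi\|^2=\max(2\phi-R)$. The form $R-c\phi^2$ is positive definite if and only if $c\|\phi\|^2<1$. In that case, by the Sherman--Morrison formula, it gives $\psi$ the squared norm $\|\psi\|^2+c\langle\phi,\psi\rangle^2/(1-c\|\phi\|^2)$.

For $j>k$ apply this to $R=z_j^2+\sum_{i>j}q_i$, $\phi=x_j=h_jz_j-y_j$ and $\psi=y_{j-1}=\delta_jz_j+y_j$. Inductively $\|\phi\|^2=h_j^2+e_j$, $\|\psi\|^2=\delta_j^2+e_j$ and $\langle\phi,\psi\rangle=h_j\delta_j-e_j$. This gives (\ref{eq:tail}), and definiteness is retained at step $j$ exactly when $D_j>0$.

For $i<j$, the coordinates $z_j,\dots,z_N$ enter $x_i(z)$ only through the term $-y_{j-1}(z)$. Minimizing $\sum_{i<j}q_i$ over the first $j-1$ coordinates therefore leaves $-\eta'_{j-1}y_{j-1}^2$. So in any model in which $j<k$ is an unfrozen singleton block,
\begin{equation}\label{eq:headgeneral}
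\begin{split}
\eta_j'&=\max_\zeta\big\{\eta'_{j-1}(\delta_j\zeta+1)^2+c_j(h_j\zeta-1)^2-\gamma_j\zeta^2\big\}\\
&=\eta'_{j-1}+c_j+\frac{(c_jh_j-\eta'_{j-1}\delta_j)^2}{\gamma_j-c_jh_j^2-\eta'_{j-1}\delta_j^2},
\end{split}
\end{equation}
and strict concavity is retained exactly when the denominator is positive. In the benchmark this is (\ref{eq:head}). Once the first $k-1$ coordinates are eliminated, the benchmark form is $z_k^2+\sum_{i>k}q_i-\eta_{k-1}y_{k-1}^2$, which is positive definite exactly when $D_k>0$.

Lowering $\kappa$ preserves definiteness and lowers the nonnegative numbers $e_l$ and $\eta_j$, by (\ref{eq:eprime}) and (\ref{eq:etaprime}). Hence the admissible values form an interval. If $\kappa$ is admissible, the form of any quadratic model dominates that of the benchmark. It is thus positive definite on $\R^N$, and
\begin{equation}\label{eq:compare}
0\leq e_l'\leq e_l,\qquad\eta'_{j-1}\leq\eta_{j-1}.
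\end{equation}

\subsection{First order conditions}

Let $z$ be the response. Put $p_i=c_ix_i(z)+\one\{i=k\}$ and $P_n=\sum_{i\leq n}p_i$. The first order conditions are $\sum_i\gamma_iz_iw_i=\sum_ip_ix_i(w)$ for all $w\in L$. By (\ref{eq:xm}) the right side is $\sum_i(h_iP_i-h_{i-1}P_{i-1})w_i$. So for each block $\{j,\dots,l\}$,
\begin{equation}\label{eq:blockfoc}
z_l=a(h_lP_l-h_{j-1}P_{j-1}),
\end{equation}
where $a=1/(\gamma_j+\dots+\gamma_l)$, or $a=0$ if the block is frozen. Write $\Delta=h_{j-1}-h_l$. For $i$ in the block, $x_i(z)=h_lz_l-y_l(z)$. Also $y_{j-1}(z)=\Delta z_l+y_l(z)$. Whenever (\ref{eq:eprime}) and (\ref{eq:etaprime}) are defined we have, respectively,
\begin{equation}\label{eq:reduced}
y_l(z)=-e_l'P_l\quad(l\geq k),\qquad P_{j-1}=-\eta'_{j-1}y_{j-1}(z)\quad(j\leq k).
\end{equation}
For the first, note that $x_i(w)=-y_l(w)$ for $i\leq l$ if $w$ vanishes up to $l$. The first order conditions then say that the coordinates of $z$ after $l$ are $-P_l$ times those of the maximizer $w^*$ in (\ref{eq:eprime}), and $y_l(w^*)=e_l'$. For the second, the coordinates of $z$ before $j$ are $y_{j-1}(z)$ times those of the maximizer $w^*$ in (\ref{eq:etaprime}). So $P_{j-1}=y_{j-1}(z)\sum_{i<j}c_i(x_i(w^*)-1)$. This sum is $-\eta'_{j-1}$, by the first order condition for $w^*$ in the direction $w^*$.

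For the block containing $k$, substituting (\ref{eq:reduced}) in (\ref{eq:blockfoc}) gives
\begin{equation}\label{eq:own}
Az_k=aBP_l,\qquad A=1-a\eta'_{j-1}h_{j-1}\Delta,\qquad B=h_l-\eta'_{j-1}h_{j-1}e_l' .
\end{equation}
For a later block put $C=c_j+\dots+c_l$, so that $P_l=P_{j-1}+C(h_lz_l+e_l'P_l)$. Together with (\ref{eq:blockfoc}) this gives
\begin{equation}\label{eq:later}
DP_l=A'P_{j-1},\qquad Dz_l=-aB'P_{j-1},
\end{equation}
where
\[
A'=1-aCh_{j-1}h_l,\qquad B'=\Delta-Ch_{j-1}e_l',\qquad D=1-C(ah_l^2+e_l')=\frac{h_lA'+B'}{h_{j-1}} .
\]

\subsection{Proof of Lemma \ref{lem:quadratic}(i)}

Definiteness was shown in Appendix \ref{app:recursions}. The response is continuous in the $\gamma_i$ and regularity is a closed condition, so assume all $\gamma_i>1$. Then $(l-j+1)a<1$ for each block. Assume also $z\neq0$, so that $x_k(z)=Q(z)>0$.

Let $\{j,\dots,l\}$ be the block of $k$. If $l=N$ then $x_k(z)=h_Nz_k$, and we are done. Otherwise (\ref{eq:B}) and (\ref{eq:compare}) give $A>0$ and $B\geq0$. By (\ref{eq:reduced}) and (\ref{eq:own}),
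\[
0<x_k(z)=(h_laB/A+e_l')P_l .
\]
Hence $P_l>0$ and $z_k\geq0$.

Now take the later blocks in turn, supposing $P_{j-1}\geq0$ at the start of $\{j,\dots,l\}$. We have $C\leq(l-j+1)\kappa$. If $l<N$, then (\ref{eq:A}) and (\ref{eq:compare}) give $A'>0$ and $B'\geq0$, so $D>0$. By (\ref{eq:later}), $z_l\leq0$ and $P_l\geq0$, and the induction continues. If $l=N$ then $e_l'=0$, so $B'=\Delta\geq0$ and $D\geq1-\kappa h_N^2=D_N>0$. Again $z_l\leq0$. \qed

\subsection{Proof of Lemma \ref{lem:quadratic}(ii)}

Each $D_j$ is a rational function of $\kappa$ that equals $1$ at $\kappa=0$. Lowering $\kappa$ slightly, while keeping it above $\kappa^*_k$, we may assume that all $D_j$ are defined and nonzero. I give three constructions, and then show that one of them always applies. Unless specified otherwise, blocks are singletons, $\gamma_i=1$ and $c_i=0$.

\vspace{2mm}
\noindent\textit{Construction 1.} Suppose $D_N<0$. For small $\varepsilon>0$ take $c_N=(1+\varepsilon)/h_N^2\leq\kappa$ and $c_k=-1$. Then $Q(z)=\sum_{i<N}z_i^2-\varepsilon z_N^2+x_k(z)^2$. This is positive definite for small $\varepsilon$, because $z_N$ has a nonzero coefficient in $x_k$. With $p=1-x_k(z)$, the first order conditions make $z$ a multiple of $p$, so $p\neq0$. In particular $z_k=h_kp$ and $\varepsilon z_N=\delta_Np$. So $z_k$ and $z_N$ are nonzero with the same sign, and $z$ is not regular.

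\vspace{2mm}
The other two constructions use a block $\{j,\dots,l\}$ with $2\leq j\leq l<N$ and $l\geq k$, such that $D_i>0$ for all $i>l$. Note that $0<\Delta<h_{j-1}$. Set $c_i=\kappa$ for $i>l$. By raising the $\gamma_i$ after the block we can give $e_l'$ any value in $(0,e_l]$. By raising those in the block we can give $a$ any value in $(0,1/(l-j+1)]$. If $P_l<0$ then $y_l(z)>0$ by (\ref{eq:reduced}), so $z_i>0$ for some $i>l$ and $z$ is not regular.

\vspace{2mm}
\noindent\textit{Construction 2.} Suppose $j>k$ and (\ref{eq:A}) fails for this block. Set $c_i=\kappa$ in the block. Then $P_{j-1}=1$, and $Q$ is positive definite on $L$ exactly when $D>0$.
\begin{itemize}
\item If the first inequality fails, choose $a$ with $1/h_{j-1}<aCh_l<1/h_l$, and then $e_l'$ small. We get $D>0>A'$, so $P_l<0$.
\item If the second fails, choose $e_l'$ with $\Delta/h_{j-1}<Ce_l'<1$, and then $a$ small. We get $D>0>B'$, so $z_l>0$.
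\end{itemize}

\noindent\textit{Construction 3.} Suppose $j\leq k$. Suppose that the coefficients before $j$ have been chosen so that (\ref{eq:etaprime}) is strictly concave, and that (\ref{eq:B}) fails for this block with $\eta'=\eta'_{j-1}$ in place of $\eta_{j-1}$. Then $Q$ is positive definite on $L$ exactly when $E=1-\eta'(a\Delta^2+e_l')>0$. Here $P_l=P_{j-1}+1$, and solving (\ref{eq:blockfoc}) and (\ref{eq:reduced}) gives $P_l=A/E$ and $z_k=aB/E$.
\begin{itemize}
\item If the first inequality fails, choose $a$ with $1/h_{j-1}<a\eta'\Delta<1/\Delta$, and then $e_l'$ small. We get $E>0>A$, so $P_l<0$.
\item If the second fails, choose $e_l'$ with $h_l/h_{j-1}<\eta'e_l'<1$, and then $a$ small. We get $E>0>B$, so $z_k<0$.
\end{itemize}

It remains to go through the ways in which $\kappa$ can fail to be admissible. Suppose first that $D_j<0$ for some $j>k$, and take the largest such $j$. If $j=N$, use Construction 1. Otherwise (\ref{eq:idtail}) shows that (\ref{eq:A}) fails with $l=j$, and Construction 2 applies. From now on assume $D_j>0$ for all $j>k$.

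Suppose next that $D_i<0$ for some $i<k$, and take the smallest such $i$. Keep the benchmark coefficients before $i$. Choose $c_i\leq\kappa$ such that $c_ih_i^2+\eta_{i-1}\delta_i^2>1$ and $c_ih_i\neq\eta_{i-1}\delta_i$. As $\gamma_i$ decreases to $c_ih_i^2+\eta_{i-1}\delta_i^2$, (\ref{eq:headgeneral}) shows that $\eta_i'\to\infty$. Fix $\gamma_i$ so that $\eta_i'h_{k-1}\delta_k>1$. For $i<n<k$ take $c_n=0$, and $\gamma_n$ large enough that the denominator in (\ref{eq:headgeneral}) is positive. Then $\eta'_{k-1}\geq\eta_i'$, and Construction 3 applies with $j=l=k$.

Finally, suppose $D_i>0$ for all $i\neq k$. If $D_k<0$, then (\ref{eq:idk}) shows that (\ref{eq:B}) fails with $j=l=k$. If $D_k>0$, then (\ref{eq:A}) or (\ref{eq:B}) fails because $\kappa$ is not admissible. A failure of (\ref{eq:A}) is covered by Construction 2. A failure of (\ref{eq:B}) has $j\geq2$, since $\eta_0=0$, and is covered by Construction 3 with the benchmark coefficients before $j$. \qed

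\newpage
\begin{thebibliography}{99}

\bibitem[Augias(2026)]{aug}
Augias, V. (2026). Ironing without concavity. arXiv:2612.15823.

\bibitem[Dvoretzky et~al.(1951)]{dww}
Dvoretzky, A., A. Wald, and J. Wolfowitz (1951). Relations among certain ranges of vector measures. \textit{Pacific Journal of Mathematics} 1, 59--74.

\bibitem[El~Housni et~al.(2024)]{eft}
El Housni, O., Q. Feng, and H. Topaloglu (2024). Assortment optimization under the multinomial logit model with covering constraints. arXiv:2411.10310.

\bibitem[Gallego et~al.(2015)]{grs}
Gallego, G., R. Ratliff, and S. Shebalov (2015). A general attraction model and sales-based linear program for network revenue management under customer choice. \textit{Operations Research} 63, 212--232.

\bibitem[Gomes and Pavan(2016)]{gp}
Gomes, R. and A. Pavan (2016). Many-to-many matching and price discrimination. \textit{Theoretical Economics} 11, 1005--1052.

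\bibitem[Milgrom and Shannon(1994)]{ms}
Milgrom, P. and C. Shannon (1994). Monotone comparative statics. \textit{Econometrica} 62, 157--180.

\bibitem[Myerson(1981)]{my}
Myerson, R. B. (1981). Optimal auction design. \textit{Mathematics of Operations Research} 6, 58--73.

\bibitem[N\"oldeke and Samuelson(2007)]{ns}
N\"oldeke, G. and L. Samuelson (2007). Optimal bunching without optimal control. \textit{Journal of Economic Theory} 134, 405--420.

\bibitem[Strulovici and Weber(2010)]{sw}
Strulovici, B. H. and T. A. Weber (2010). Generalized monotonicity analysis. \textit{Economic Theory} 43, 377--406.

\bibitem[Talluri and van Ryzin(2004)]{tvr}
Talluri, K. and G. van Ryzin (2004). Revenue management under a general discrete choice model of consumer behavior. \textit{Management Science} 50, 15--33.

\bibitem[Topaloglu(2013)]{top}
Topaloglu, H. (2013). Joint stocking and product offer decisions under the multinomial logit model. \textit{Production and Operations Management} 22, 1182--1199.

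\bibitem[Valenzuela-Stookey(2020)]{vs}
Valenzuela-Stookey, Q. (2020). Platform-mediated competition. arXiv:2011.03879.

\end{thebibliography}

\end{document}
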